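\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\qed{\hfill \nopagebreak\rule{5pt}{8pt}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\ini}{\operatorname{in}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\bf Rainbow numbers of matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_k$ be a matching with $k$ edges. The rainbow number
$rb_r(n,M_k)$ is the least number of colors that forces a rainbow $M_k$
in the complete $r$-uniform hypergraph on $n$ vertices, and
$ext_r(n,M_k)$ is the corresponding Tur\'an number. Chen, Li and Tu
determined $rb_2(n,M_k)$ for all $n\geq 2k$. In 2013, \"Ozkahya and
Young conjectured that $rb_r(n,M_k)=ext_r(n,M_{k-1})+2$ whenever $n>rk$.
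We use the exterior algebra in characteristic two to prove this for all
$r\geq2$, $k\geq2$ and $n>rk$. For perfect matchings we show that
$rb_r(rk,M_k)=ext_r(rk,M_{k-1})+h(r)+1$ for $k\geq100r^3$, where $h(r)$
is the solution of a coloring problem on $r+1$ points. We determine
$h(r)$ for all large $r$; it depends on the prime factorization of
$\lfloor r/2\rfloor+1$.\\[0.1in]
{\bf Keywords:} rainbow number, anti-Ramsey number, hypergraph matching,
exterior algebra.\\[0.1in]
{\bf AMS subject classification 2020:} 05C35, 05C65, 05C70, 05D05.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a family of $r$-element subsets, called edges, of
a finite vertex set. We write $K_n^r$ for the complete $r$-graph on
$[n]=\{1,\ldots,n\}$, and $M_k$ for a {\it matching} of $k$ pairwise
disjoint edges. A collection of colored objects is {\it rainbow} if
their colors are pairwise distinct. The {\it rainbow number}
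$rb_r(n,M_k)$ is the least $c$ such that every edge-coloring of $K_n^r$
using at least $c$ colors has a rainbow $M_k$. The study of such numbers
goes back to Erd\H{o}s, Simonovits and S\'os \cite{ess}. The {\it
Tur\'an number} $ext_r(n,M_k)$ is the largest number of edges in an
$r$-graph on $n$ vertices without $M_k$.

For graphs, Schiermeyer \cite{sch} found the rainbow number of $M_k$
for $n\geq3k+3$, and Chen, Li and Tu \cite{clt} found it for all
$n\geq2k$. See also \cite{fkss} for $n>2k$ and \cite{hy} for $n=2k$.

\begin{thm}[Chen, Li and Tu \cite{clt}]\label{graphs}
For $k\geq2$ and $n\geq2k$,
\[
rb_2(n,M_k)=
\begin{cases}
4, & n=4,\ k=2;\\
ext_2(n,M_{k-1})+3, & n=2k,\ k\geq7;\\
ext_2(n,M_{k-1})+2, & \text{otherwise.}
\end{cases}
\]
\end{thm}

\"Ozkahya and Young \cite{oy} conjectured that
\begin{equation}\label{conj}
rb_r(n,M_k)=ext_r(n,M_{k-1})+2
\end{equation}
for every $r$ and all $n>rk$, and verified this in some cases. The
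strongest results that we know of are the following two.

\begin{thm}[Frankl and Kupavskii \cite{fk}]
Equality \eqref{conj} holds for $r\geq3$ and $n\geq rk+(r-1)(k-1)$.
\end{thm}

\begin{thm}[Guo, Lu and Peng \cite{glp}]
Equality \eqref{conj} holds for $r=3$ and $n>3k$, provided that $n$ is
sufficiently large.
\end{thm}

The right side of \eqref{conj} is itself not known in general. The
Erd\H{o}s Matching Conjecture \cite{erd} predicts that
\begin{equation}\label{emc}
ext_r(n,M_{k-1})=\max\left\{\binom{rk-r-1}{r},\
\binom nr-\binom{n-k+2}{r}\right\}.
\end{equation}
This was proved for $r=2$ by Erd\H{o}s and Gallai \cite{eg}, for $r=3$
by Frankl \cite{fra}, and recently for every $r$ and all $k\geq k_0(r)$
by Chi, Sun and Wang \cite{csw}.

Our main result is \eqref{conj} in its whole conjectured range.

\begin{thm}\label{main}
For all $r\geq2$, $k\geq2$ and $n>rk$,
\[
rb_r(n,M_k)=ext_r(n,M_{k-1})+2.
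\]
\end{thm}

The proof uses no information on the Tur\'an number. From a coloring
with $c$ colors and no rainbow $M_k$, it produces an $r$-graph with
$c-1$ edges and no $M_{k-1}$. The device of changing the basis of an
exterior algebra and taking initial monomials is borrowed from Kalai's
algebraic shifting \cite{kal}. We apply it to the pieces into which the
color classes cut a single product of linear forms. Wherever \eqref{emc}
is known, Theorem \ref{main} becomes an explicit formula.

For $n=rk$ and large $k$, \"Ozkahya and Young expected the value
$ext_r(n,M_{k-1})+r+1$, but Guo, Lu and Peng \cite{glp} disproved this.
We find the correct value. Let $O$ be a set of size $r+1$. Call a
coloring $\gamma$ of the nonempty proper subsets of $O$ {\it admissible}
if $\gamma(T)=\gamma(O\setminus T)$ for all $T$, and no partition of $O$
into three nonempty parts is rainbow. Let $h(r)$ be the largest number
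of colors in an admissible coloring. Let $\lambda(q)$ be the number of
prime factors of $q$ with multiplicity, each prime $p\geq5$ being
counted twice.

\begin{thm}\label{perfect}
For all $r\geq2$ and $k\geq100r^3$,
\[
rb_r(rk,M_k)=ext_r(rk,M_{k-1})+h(r)+1=\binom{rk-r-1}{r}+h(r)+1.
\]
\end{thm}

\begin{thm}\label{finite}
Let $q=\lfloor r/2\rfloor+1$. Then $h(r)\geq\binom rq+\lambda(q)$ for
all $r\geq2$. Equality holds for $r=2,3$ and for all sufficiently large
$r$.
\end{thm}

The value $h(2)=2$ accounts for the term $+3$ in Theorem \ref{graphs}.
Our results do not give the exact rainbow number when $n=rk$ and
$3\leq k<100r^3$, and for finitely many $r$ they leave $h(r)$ to a
finite computation.

\section{Preliminaries}

Fix $n\geq r$ and an infinite field $\FF$ of characteristic two. The
exterior algebra of $\FF^n$ is the commutative ring
\[
R=\FF[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2).
\]
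The monomials $x_S=\prod_{i\in S}x_i$, $S\subseteq[n]$, form a basis of
$R$. Let $R_d$ be the span of those with $|S|=d$. As squaring is
additive in characteristic two,
\begin{equation}\label{square}
f^2=0\quad\text{for all } f\in R_d,\ d\geq1.
\end{equation}

\begin{lem}\label{cancel}
Let $P\in R_d$ with $d+r\leq n$. If $x_eP=0$ for every $r$-set
$e\subseteq[n]$, then $P=0$.
\end{lem}
\pf Given a $d$-set $S$, choose an $r$-set $e$ disjoint from it. The
coefficient of $x_S$ in $P$ is the coefficient of $x_{S\cup e}$ in
$x_eP$.\qed\\

Choose distinct nonzero $t_1,\ldots,t_n\in\FF$ and put
$y_i=\sum_{j=1}^n t_j^{\,n-i}x_j$ for $i\in[n]$. These elements form a
basis of $R_1$ and satisfy $y_i^2=0$. So the $2^n$ products
$y_S=\prod_{i\in S}y_i$ span $R$, and form a second basis. Set
\[
e_0=\{n-r+1,\ldots,n\},\qquad g=y_{e_0}.
\]

\begin{lem}\label{support}
In the expansion $g=\sum_{|e|=r}a_ex_e$, every $a_e$ is nonzero.
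\end{lem}
\pf The coefficient $a_e$ is the permanent of the matrix
$(t_j^{\,i})_{0\leq i<r,\,j\in e}$. In characteristic two this equals
its determinant, which is a nonzero Vandermonde determinant.\qed\\

Give $S\subseteq[n]$ the weight
$w(S)=2^{n+1}|S\cap e_0|+\sum_{i\in S}2^i$. Different sets have
different weights, and $|S\cap e_0|<|T\cap e_0|$ implies $w(S)<w(T)$.
For $0\neq f\in R$, let $\ini(f)$ be the set $S$ of least weight such
that $y_S$ occurs in the expansion of $f$ in the second basis.

\begin{lem}\label{initial}
The following statements hold.
\begin{itemize}
\item[(a)] For a subspace $X$ of $R_r$, the $r$-graph
$\{\ini(f):0\neq f\in X\}$ has exactly $\dim X$ edges.
\item[(b)] If $\ini(f_1),\ldots,\ini(f_s)$ are pairwise disjoint, then
$f_1\cdots f_s\neq0$, and $\ini(f_1\cdots f_s)$ is their union.
\item[(c)] If $\ini(f)\cap e_0\neq\emptyset$, then $gf=0$.
\item[(d)] If $f\neq0$ and $y_if=0$, then $i\in\ini(f)$.
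\end{itemize}
\end{lem}
\pf Part (a) is Gaussian elimination. For (b), expand the product in
the second basis. Since $w$ is additive on disjoint unions, the product
of the initial terms has smaller weight than every other nonzero term,
and so it is not cancelled. In (c), every $y_S$ occurring in $f$ has
$S\cap e_0\neq\emptyset$, and hence $gy_S=0$. Part (d) follows from
(b).\qed\\

The rest of this section is needed only for perfect matchings. We quote
four known results. The degree $d_G(v)$ is the number of edges of $G$
containing $v$.

\begin{thm}[Daykin and H\"aggkvist \cite{dh}]\label{dh}
If $r$ divides $n$, then an $r$-graph on $n$ vertices with all degrees
greater than $(1-\frac1r)\binom{n-1}{r-1}$ has a perfect matching.
\end{thm}

\begin{thm}[Bollob\'as \cite{bol}]\label{bol}
If $\mathcal F$ is an intersecting antichain of subsets of an $N$-set,
each of size at most $N/2$, then
$\sum_{S\in\mathcal F}\binom{N-1}{|S|-1}^{-1}\leq1$.
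\end{thm}

The next statement is a special case of \cite[Theorem 1.2]{dt}.

\begin{thm}[Das and Tran \cite{dt}]\label{dt}
There is an absolute constant $C>1$ with the following property. Let
$N=2m+1$, and let $\mathcal A$ be an intersecting family of $m$-subsets
of an $N$-set with $|\mathcal A|=\binom{N-1}{m-1}-\Delta$, where
$0\leq\Delta\leq\binom{N-1}{m-1}/(800C^2N)$. Then for some point $x$,
all but at most $CN\Delta$ of the $m$-sets containing $x$ belong to
$\mathcal A$.
\end{thm}

\begin{thm}[Gallai \cite{gal}]\label{gallai}
If an edge-coloring of a complete graph uses at least three colors and
has no rainbow triangle, then one of the colors used forms a
disconnected spanning subgraph.
\end{thm}

The following lemma is a form of the result of Bevilacqua et al.\
\cite{bev} on rainbow Schur triples. We include a short proof.

\begin{lem}\label{cyclic}
Let $q\geq2$. Consider the colorings $\chi$ of $\ZZ_q\setminus\{0\}$
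such that $\chi(a)=\chi(-a)$ for all $a$, and no three nonzero elements
with sum zero are rainbow. The largest number of colors in such a
coloring is $\lambda(q)$.
\end{lem}
\pf We use induction on $q$. For the construction, take a prime
$p\mid q$. Give one color to the elements congruent to $\pm1$ modulo
$p$ and, if $p\geq5$, a second color to the other nonmultiples of $p$.
Color the nonzero multiples of $p$ by induction, with $\lambda(q/p)$ new
colors. If a zero-sum triple contains no multiple of $p$, it has at most
two colors. If it contains exactly one, its other two elements have the
same color. Otherwise it consists of multiples of $p$, and induction
applies.

For the upper bound we may assume that $\chi$ has at least three colors,
because $\lambda(q)\geq2$ for $q\geq4$ and $\chi$ is constant for
$q\leq3$. Color each pair $\{a,b\}\subseteq\ZZ_q$ with $\chi(a-b)$. By
Theorem \ref{gallai}, the elements of some color $i$ generate a subgroup
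$H$ with $\{0\}\neq H\neq\ZZ_q$. If $a\notin H$ and $\chi(b)=i$, then
neither $a$ nor $a+b$ has color $i$, so $\chi(a)=\chi(a+b)$. Thus $\chi$
is constant on each coset other than $H$, and induces colorings of the
same kind on the cyclic groups $H$ and $\ZZ_q/H$. Hence it has at most
$\lambda(|H|)+\lambda(q/|H|)=\lambda(q)$ colors.\qed

\begin{lem}\label{parts}
In an admissible coloring, no partition of $O$ into at least two
nonempty parts is rainbow.
\end{lem}
\pf Let $T_1,\ldots,T_j$ be a rainbow partition with $j\geq2$ minimal.
Then $j\geq4$. The partition $T_1,T_2,O\setminus(T_1\cup T_2)$ shows
that $T_1\cup T_2$ has the color of $T_1$ or of $T_2$. Merging these two
parts contradicts the minimality of $j$.\qed

\section{Main results}

We begin with the standard lower bound.

\begin{prop}\label{lower}
For $k\geq2$ and $n\geq rk$, we have
$rb_r(n,M_k)\geq ext_r(n,M_{k-1})+2$.
\end{prop}
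\pf Give distinct colors to the edges of a largest $r$-graph on $[n]$
without $M_{k-1}$, and one further color to all other $r$-sets. Every
$M_k$ has at least two edges of the last color.\qed\\

\noindent{\it Proof of Theorem \ref{main}.} Let $\varphi$ be an
edge-coloring of $K_n^r$ which uses exactly the colors $1,\ldots,c$ and
has no rainbow $M_k$. By Proposition \ref{lower}, it suffices to show
that $c\leq ext_r(n,M_{k-1})+1$. With the coefficients $a_e$ of Lemma
\ref{support}, put
\[
g_i=\sum_{\varphi(e)=i}a_ex_e\quad(1\leq i\leq c),\qquad
X=\operatorname{span}\{g_1,\ldots,g_c\}.
\]
The $g_i$ are nonzero and involve disjoint sets of monomials, so
$\dim X=c$. Moreover, $g=g_1+\cdots+g_c\in X$. For $f\in X$ and an
$r$-set $e$, let $f[e]\in\FF$ be the coefficient of $g_{\varphi(e)}$ in
$f$.

In the next three claims, $f_1,\ldots,f_{k-1}$ are arbitrary elements
of $X$, and $P=f_1\cdots f_{k-1}\in R_{r(k-1)}$.\\

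\noindent{\bf Claim 1}: For every $r$-set $e$,
\begin{equation}\label{key}
x_eP=x_e\sum_{j=1}^{k-1}f_j[e]\;g\prod_{l\neq j}f_l.
\end{equation}

Let $i_1,\ldots,i_{k-1}$ be colors different from $\varphi(e)$. Then
$x_eg_{i_1}\cdots g_{i_{k-1}}=0$. Indeed, if two of these colors
coincide, this follows from \eqref{square}. If they are distinct, a
nonzero term in the expansion of the product would be a rainbow $M_k$
containing $e$. Each $f_j-f_j[e]g$ is a linear combination of the $g_i$
with $i\neq\varphi(e)$. Therefore
\[
x_e\prod_{j=1}^{k-1}\bigl(f_j-f_j[e]g\bigr)=0.
\]
Expanding this and using $g^2=0$ gives \eqref{key}.\\

\noindent{\bf Claim 2}: If $gf_j=0$ for two different indices $j$, then
$P=0$.

Each summand in \eqref{key} contains $g$ and at least one of these two
factors. So $x_eP=0$ for every $e$, and Lemma \ref{cancel} applies.\\

\noindent{\bf Claim 3}: $y_iP=0$ for every $i\in e_0$.

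Since $y_ig=0$, multiplying \eqref{key} by $y_i$ gives $x_ey_iP=0$ for
every $e$. The degree of $y_iP$ is $r(k-1)+1$, which is at most $n-r$
because $n>rk$. So Lemma \ref{cancel} applies again.\\

Now let $G=\{\ini(f):0\neq f\in X\}$. By Lemma \ref{initial}(a), the
$r$-graph $G$ has $c$ edges. Suppose that $G\setminus\{e_0\}$ contains a
matching $e_1,\ldots,e_{k-1}$. Choose $f_j\in X$ with $\ini(f_j)=e_j$,
and let $P=f_1\cdots f_{k-1}$. By Lemma \ref{initial}(b),
\[
P\neq0\quad\text{and}\quad\ini(P)=e_1\cup\cdots\cup e_{k-1}.
\]
By Claim 3 and Lemma \ref{initial}(d), this union contains $e_0$. No
$e_j$ equals $e_0$, so at least two of the $e_j$ meet $e_0$. For these
indices $gf_j=0$, by Lemma \ref{initial}(c). Then Claim 2 gives $P=0$, a
contradiction.

Hence $G\setminus\{e_0\}$ has no $M_{k-1}$, and
$c-1\leq ext_r(n,M_{k-1})$.\qed\\

From now on $n=rk$. The lower bound comes from the following coloring,
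which extends the example for graphs in \cite{clt} and follows the idea
of the construction of Guo, Lu and Peng \cite{glp}. Fix an $(r+1)$-set
$O\subseteq[n]$ and an admissible coloring $\gamma$ with $h(r)$ colors.
Give each edge $e$ meeting $O$ the color $\gamma(e\cap O)$, and each
other edge a new color of its own. A perfect matching splits $O$ into at
least two parts, so it is not rainbow by Lemma \ref{parts}. Thus
\begin{equation}\label{pmlower}
rb_r(rk,M_k)\geq\binom{rk-r-1}{r}+h(r)+1\qquad\text{for all }k\geq2.
\end{equation}

\noindent{\it Proof of Theorem \ref{perfect}.} Consider an edge-coloring
of $K_n^r$ with at least $\binom{n-r-1}{r}$ colors and no rainbow
perfect matching. Let $G$ consist of one edge of each color, and let $H$
be its complement. Put $D=\binom{n-1}{r-1}$. Then $|H|\leq(r+1)D$, and
the number of $r$-sets through two given vertices satisfies
\[
1\leq\binom{n-2}{r-2}=\frac{r-1}{n-1}D\leq\frac Dk.
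\]
In particular $D\geq k\geq100r^3$. Also, if $W\subseteq[n]$ omits at
most $4r^3$ vertices, then
\begin{equation}\label{DW}
D_W:=\binom{|W|-1}{r-1}\geq D-\frac{4r^3D}{k}\geq\frac{24}{25}D.
\end{equation}

Order the vertices so that $d_H(v_1)\geq\cdots\geq d_H(v_n)$. Since
$j\leq1+\binom j2$ for all integers $j\geq0$,
\[
t\,d_H(v_t)\leq\sum_{e\in H}|e\cap\{v_1,\ldots,v_t\}|
\leq(r+1)D+\binom t2\frac Dk.
\]
Taking $t=4r$ and $t=4r^2$, and using $r+1\leq3r/2$, we get
\begin{equation}\label{degrees}
d_H(v_t)\leq\frac D2\ \text{ for }t\geq4r,\qquad
d_H(v_t)\leq\frac{2D}{5r}\ \text{ for }t\geq4r^2.
\end{equation}
Let $O=\{v_1,\ldots,v_{r+1}\}$.\\

\noindent{\bf Claim 4}: $d_G(v)\leq D/(4r)$ for every $v\in O$.

Otherwise $d_G(v_t)>D/(4r)$ for all $t\geq r+1$. Let
$e=\{v_1,\ldots,v_r\}$, and obtain $G'$ from $G$ by deleting the edge
with the color of $e$. Starting from $\{e\}$, we build a matching as
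follows. For $t=r+1,\ldots,4r^2$ in turn, if $v_t$ is not yet covered,
add an edge of $G'$ through $v_t$ which avoids the covered vertices. At
this step at most $r(t-1)D/k+1\leq rtD/k$ edges of $G$ through $v_t$ are
unavailable. This is at most $D/(25r)$ for $t\leq4r$, and at most $D/25$
for $t\leq4r^2$. By our assumption and \eqref{degrees}, it is less than
$d_G(v_t)$, so every step succeeds.

The resulting matching covers at most $4r^3$ vertices. Let $W$ be the
set of the others. By \eqref{DW} and \eqref{degrees}, every degree in
$G'[W]$ is at least
\[
D_W-\frac{2D}{5r}-1>\Bigl(1-\frac1r\Bigr)D_W.
\]
By Theorem \ref{dh}, $G'[W]$ has a perfect matching. It completes a
rainbow perfect matching of $K_n^r$, a contradiction.\\

\noindent{\bf Claim 5}: No rainbow matching with at most three edges
covers $O$.

By Claim 4, at most $(r+1)D/(4r)\leq3D/8$ edges of $G$ meet $O$. As
$|G|\geq\binom{n-r-1}{r}$, at most $3D/8$ edges of $H$ avoid $O$.
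Suppose that $M$ is a matching as in the claim, and let $W$ be the set
of vertices it leaves uncovered. At most $3D/8+3<D_W$ of the $r$-subsets
of $W$ either lie in $H$ or are edges of $G$ with a color used on $M$. A
uniformly random partition of $W$ into $r$-sets contains any given
$r$-set with probability $1/D_W$. So some partition avoids all these
sets. It extends $M$ to a rainbow perfect matching, a contradiction.\\

Call $e\cap O$ the {\it trace} of $e$, and let $T$ be a nonempty proper
subset of $O$. By Claim 5, two disjoint edges with traces $T$ and
$O\setminus T$ have the same color. Any two edges with trace $T$ are
disjoint from a common edge with trace $O\setminus T$. Hence all edges
with trace $T$ have one color $\gamma(T)$, and
$\gamma(T)=\gamma(O\setminus T)$. The three parts of any partition of
$O$ into three nonempty sets are the traces of three disjoint edges, so
$\gamma$ is admissible by Claim 5. The number of colors is therefore at
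most $\binom{n-r-1}{r}+h(r)$, and equality holds in \eqref{pmlower}.

It remains to identify the Tur\'an number. The $r$-graph $K_{n-r-1}^r$
has no $M_{k-1}$, so the argument above applies to the coloring in
Proposition \ref{lower}. It shows that every edge meeting $O$ shares its
color with another edge. Thus all edges of the extremal $r$-graph avoid
$O$, and $ext_r(n,M_{k-1})=\binom{n-r-1}{r}$.\qed\\

\noindent{\it Proof of Theorem \ref{finite}.} Put $N=r+1$ and
$m=\lfloor N/2\rfloor$. Then $q=N-m$, and we write
$B=\binom rq=\binom{r}{m-1}$. For any $x\in O$, an admissible coloring
is determined by its values on the nonempty subsets of
$U=O\setminus\{x\}$. The only condition on these values is that
\begin{equation}\label{rooted}
S,\ T,\ S\cup T\ \text{ are not rainbow, for all disjoint nonempty }
S,T\subseteq U.
\end{equation}

For the lower bound, take $\chi$ as in Lemma \ref{cyclic} with
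$\lambda(q)$ colors. Give each $q$-subset of $U$ a new color of its own,
and each other nonempty $T\subseteq U$ the color $\chi(|T|\bmod q)$.
This is well defined since $r<2q$. If one of the three sets in
\eqref{rooted} has size $q$, then the sizes of the other two are equal
or opposite nonzero residues modulo $q$, and these two sets have the
same color. Otherwise \eqref{rooted} holds by the choice of $\chi$.
Hence $h(r)\geq B+\lambda(q)$.

For the upper bound we treat small and large $r$ separately.\\

Case 1. $r\in\{2,3\}$.

For $r=2$, every color appears on a singleton of $O$, and the three
singletons are not rainbow. So $h(2)\leq2$. For $r=3$, a split
$\{a,b\},\{c,d\}$ of $O$ can have a color missing from the singletons
only if $\gamma(\{a\})=\gamma(\{b\})$ and $\gamma(\{c\})=\gamma(\{d\})$.
So if the singletons have one, two, or more than two colors, then there
are at most three, one, or no further colors, respectively. Thus
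$h(3)\leq4$.\\

Case 2. $r$ is sufficiently large.

Let $\gamma$ be admissible with $c\geq B$ colors. Call a color {\it
small} if it appears on a subset of $O$ of size at most $N/3$, and let
$t$ be the number of small colors. Then $t\leq\sigma B$, where
\[
\sigma=\frac1B\sum_{1\leq j\leq N/3}\binom Nj
\]
tends to zero exponentially fast in $r$.

For every other color, choose a set of that color of minimum size. This
size lies in $(N/3,m]$. The chosen sets form an intersecting antichain.
Indeed, if two of them satisfy $S\subset T$, then
$S,T\setminus S,O\setminus T$ is a rainbow partition, since
$T\setminus S$ has a small color. If $S\cap T=\emptyset$, then
$O\setminus(S\cup T)$ is nonempty because $\gamma(S)\neq\gamma(T)$, and
it has a small color. This again gives a rainbow partition.

Let $\mathcal A$ be the family of chosen sets of size $m$, and put
$\Delta=B-|\mathcal A|$. By Theorem \ref{bol}, $\Delta\geq0$, and the
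number of the other chosen sets is at most
\[
\frac{\Delta}{B}\binom{r}{m-2}=\frac{m-1}{q+1}\,\Delta
\leq\Bigl(1-\frac1r\Bigr)\Delta.
\]
Therefore
\begin{equation}\label{count}
c\leq B-\frac{\Delta}{r}+t,
\end{equation}
and in particular $\Delta\leq r\sigma B$. We shall prove that
$t\leq\lambda(q)+\Delta/r$.

If $N$ is odd, choose $x$ by Theorem \ref{dt}; otherwise choose it
arbitrarily. Call a $q$-subset $Q$ of $U=O\setminus\{x\}$ {\it good} if
$Q$ or $O\setminus Q$ belongs to $\mathcal A$. For even $N$, exactly
$\Delta$ of the $q$-subsets of $U$ are not good. So for either parity,
the proportion that are not good is at most
\[
\beta:=CN\Delta/B\leq CNr\sigma,
\]
which is exponentially small. Distinct good sets have distinct colors,
and these colors appear only on sets of size $m$ or $q$.

For $j\in[r]\setminus\{q\}$, put $j'=|q-j|\in[q-1]$. Say that a $j$-set
$T\subseteq U$ and a $j'$-set $S\subseteq U$ are {\it linked} if their
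symmetric difference has size $q$. This means that $S\cap T=\emptyset$
when $j<q$, and that $S\subset T$ when $j>q$.\\

\noindent{\bf Claim 6}: For each $j\in[r]\setminus\{q\}$, a uniformly
random linked pair has $\gamma(T)\neq\gamma(S)$ with probability at most
$3\beta$.

The symmetric difference $Q$ is a uniform $q$-set, so it is good with
probability at least $1-\beta$. Suppose that $Q$ is good and
$\gamma(T)\neq\gamma(S)$. By \eqref{rooted}, some $Z\in\{S,T\}$ has the
color of $Q$. As $|Z|\neq q$, we must have $|Z|=m=q-1$, and $N$ is odd.
For $j>q$ we would have $j'\leq m-1$, so $j<q$ and $Z\subset Q$. No
other good set $Q'$ contains $Z$, since $Z$, the singleton
$Q'\setminus Z$, and $Q'$ would be rainbow. So $m-1$ of the $m$ subsets
of $U$ of size $q$ containing $Z$ are not good. By double counting, the
proportion of $m$-subsets of $U$ with this property is at most
$\beta m/(m-1)\leq2\beta$. Each of $S,T$ is uniformly distributed, and
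at most one of $j,j'$ equals $m$. The claim follows.\\

\noindent{\bf Claim 7}: For each $j\in[r]\setminus\{q\}$, some color
$\chi(j)$ appears on a proportion at least $1-6r\beta$ of the
$j$-subsets of $U$.

This is trivial for $j=r$, so let $j<r$. Call two $j$-sets {\it
adjacent} if they share $j-1$ points. Take a uniformly random adjacent
pair $T,T'$, and then a uniformly random set $S$ linked to both; such
sets exist since $r\geq q+1$. By symmetry, $(T,S)$ and $(T',S)$ are
uniform linked pairs. So $\gamma(T)\neq\gamma(T')$ with probability at
most $6\beta$. Now join two independent uniform $j$-sets by a uniformly
random shortest path of adjacent sets. Its length is at most $r$ and,
given the length, each step is a uniform adjacent pair. Hence the two
ends have the same color with probability at least $1-6r\beta$. This
probability is at most the proportion of the most frequent color, which
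proves the claim.\\

As $r$ is large, $18r\beta<1$. Claims 6 and 7 therefore give
$\chi(j)=\chi(j')$ for all $j\neq q$. For positive $a,b$ with $a+b<q$,
apply Claim 7 and \eqref{rooted} to random disjoint sets of sizes $a$
and $b$. This shows that $\chi(a)$, $\chi(b)$ and
$\chi(a+b)=\chi(q-a-b)$ are not all distinct. Any three nonzero elements
of $\ZZ_q$ with sum zero have, possibly after negating all three,
representatives in $[q-1]$ with sum $q$. So Lemma \ref{cyclic} applies
to the restriction of $\chi$ to $[q-1]$, and $\chi$ takes at most
$\lambda(q)$ values altogether.

Each small color appears on a nonempty subset of $U$ of size at most
$N/3$ or at least $2N/3$. There are $\sigma B$ such subsets. By Claim 7,
all but at most $6r\beta\sigma B$ of them are colored with a value of
$\chi$. Thus, for large $r$,
\[
t\leq\lambda(q)+6r\beta\sigma B=\lambda(q)+6CrN\sigma\Delta
\leq\lambda(q)+\frac{\Delta}{r}.
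\]
By \eqref{count}, $c\leq B+\lambda(q)$.\qed

\end{document}
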